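\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\M}{{\mathcal{M}}}
\renewcommand{\O}{{\mathcal{O}}}
\newcommand{\U}{{\mathcal{U}}}
\renewcommand{\phi}{\varphi}
\newcommand{\fM}{{\mathfrak{M}}}
\newcommand{\fN}{{\mathfrak{N}}}
\newcommand{\qand}{\quad\text{and}\quad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\conv}{\operatorname{conv}}
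\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lin}{\ell^{\mathrm{in}}}
\newcommand{\lout}{\ell^{\mathrm{out}}}

\begin{document}

\title[$C$-Numerical Ranges for Normal $C$]{Convexity of $C$-Numerical Ranges in II$_1$ Factors for Normal $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we determine exactly how far the convexity theorem of Dykema and Skoufranis for $C$-numerical ranges extends from self-adjoint to normal operators. For a normal operator $C$ in a II$_1$ factor, all $C$-numerical ranges have convex closure if and only if the spectrum of $C$ lies on a line, the spectral distribution of $C$ is invariant under rotations about its mean, or the factor has property $\Gamma$. We also determine which commuting tuples of self-adjoint operators have convex weak$^*$-closed unitary orbits.
\end{abstract}

\maketitle

\section{Introduction}

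For matrices $C, T \in \M_n(\bC)$, the \emph{$C$-numerical range} of $T$ is
\[
\{ \mathrm{Tr}(TU^*CU) \, \mid \, U \in \M_n(\bC) \text{ unitary}\}.
\]
Westwick \cite{W1975} extended the Hausdorff--Toeplitz Theorem by showing that this set is convex when $C$ is self-adjoint, and hence when $C$ is normal with collinear eigenvalues. He also found that convexity can fail for $C = \diag(0,1,i)$. Marcus conjectured that it fails for some $T$ whenever $C$ is normal with non-collinear eigenvalues, and this was proved by Au-Yeung and Tsing \cite{AT1983}. Thus the normal case is completely understood for matrices.

Now let $(\fM,\tau)$ be a II$_1$ factor, let $\O(C)$ be the norm-closed unitary orbit of $C \in \fM$, and put
\[
W_C(T) = \{\tau(TX) \, \mid \, X \in \O(C)\}.
\]
Dykema and Skoufranis \cite[Theorem 2.12]{DS2018} proved that, for self-adjoint $C$, the set $W_C(T)$ equals the compact, convex set $V_C(T)$ obtained by letting $X$ run through all operators majorized by $C$. Because of Westwick's example they considered only self-adjoint $C$. In the same direction, Akemann and Sherman showed that the weak$^*$-closed unitary orbit of a self-adjoint element of $\fM$ is convex, and Sherman proved such a result for norm limits of $\aleph_0$-divisible operators (see \cite[Section 4]{S2010} for both). For versions of Westwick's theorem with trace class $C$, see \cite{DE2017, LP2020}.

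The purpose of this paper is to settle the normal case in every II$_1$ factor. We prove that, for normal $C$, the closure of $W_C(T)$ is convex for all $T$ if and only if the spectrum of $C$ lies on a line, the spectral distribution of $C$ is invariant under all rotations about $\tau(C)$, or $\fM$ has property $\Gamma$. Sufficiency is short, and the substance of the paper is that the list is complete. In a factor without property $\Gamma$, \emph{every} other normal operator has a non-convex range, whatever the nature of its spectral distribution. The analogue of Marcus's conjecture therefore has exactly one family of exceptions in such a factor.

The argument uses the recent theorem of Ando and Goldbring \cite{AG2026} that the absence of property $\Gamma$ passes to ultraproducts. The five sections after this one are arranged as follows.

Section \ref{sec:basic} states the main theorem, proves sufficiency, and supplies two tools. The first says that if all $C$-numerical ranges are convex, then a tie between two separated families of maximizers of a linear functional persists when $C$ is rotated. The second is a quantitative form of Kantorovich duality.

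Section \ref{sec:partitions} constructs two partitions of the identity into three projections that can be singled out by linear conditions when property $\Gamma$ fails.

Section \ref{sec:method} places this construction in a small corner of $\fM$ and attaches it to three points of the spectrum of $C$. The outcome is a necessary condition for convexity that involves only the spectral distribution of $C$.

Section \ref{sec:rotation} shows that this condition forces rotation invariance, which completes the proof.

Section \ref{sec:examples} contains examples and consequences for non-closed ranges and for weak$^*$-closed unitary orbits. We do not obtain a classification for non-normal $C$.

\section{Definitions and Basic Results}
\label{sec:basic}

In this section we state the main theorem and prove its easy half. Throughout, $(\fM,\tau)$ is a II$_1$ factor, with no separability assumption, and $\|X\|_2 = \tau(X^*X)^{1/2}$. We call $\fM$ \emph{full} if it does not have property $\Gamma$. Corners of full factors are full.

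\begin{defn}
For $C, T \in \fM$, let $\U(C)$ be the unitary orbit of $C$, let $W_C(T)$ be as above, and let
\[
V_C(T) = \left\{\tau(TX) \, \left| \, X \in \overline{\conv(\U(C))}^{w^*} \right.\right\}.
\]
\end{defn}

For self-adjoint $C$ this agrees with the definition by majorization, by \cite[Theorem 2.13]{DS2018}. In general $V_C(T)$ is the closed convex hull of $W_C(T)$. Hence $V_C(T) = \overline{W_C(T)}$ exactly when $\overline{W_C(T)}$ is convex.

From now on $C$ is normal, $\mu$ is its spectral distribution with respect to $\tau$, and $K = \supp \mu$ is its spectrum. We write $\mu_\theta$ and $K_\theta$ for the distribution and spectrum of $e^{i\theta}C$. Recall that $\O(C)$ is the set of all normal operators in $\fM$ with distribution $\mu$ (see \cite{S2007}).

\begin{thm}
\label{thm:main}
Let $(\fM,\tau)$ be a type II$_1$ factor and let $C \in \fM$ be normal. Then
\[
V_C(T) = \overline{W_C(T)} \quad \text{for all } T \in \fM
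\]
if and only if at least one of the following holds:
\begin{enumerate}[\rm (a)]
\item the spectrum of $C$ is contained in a line,
\item the spectral distribution of $C$ is invariant under all rotations about $\tau(C)$,
\item $\fM$ has property $\Gamma$.
\end{enumerate}
\end{thm}

We begin with sufficiency. The use of circular symmetry is familiar for non-normal matrices \cite{LT1991}, and case (c) is a standard patching argument with almost central projections.

\begin{prop}
\label{prop:sufficient}
In cases {\rm (a)} and {\rm (b)}, $W_C(T)$ is convex for all $T$. In case {\rm (c)}, the weak$^*$-closure of $\U(C)$ is convex, and so $\overline{W_C(T)}$ is convex for all $T$.
\end{prop}
\begin{proof}
In case (a), $C$ is a complex affine function of a self-adjoint operator, so \cite[Theorem 2.12]{DS2018} applies.

In case (b) we may assume $\tau(C) = 0$. Then $W_C(T)$ is connected and invariant under rotations about $0$. By \cite[Lemma 6.1]{DS2018} there is a diffuse abelian von Neumann subalgebra $\A$ onto which the conditional expectation of $T$ is the scalar $\tau(T)$. Any $X \in \A$ with distribution $\mu$ satisfies $\tau(TX) = 0$. Hence $W_C(T)$ contains $0$, and it is a point or an open or closed disk.

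In case (c) there is a net of projections $P_\iota$ of trace $\frac12$ with $\|[P_\iota, Y]\|_2 \to 0$ for all $Y \in \fM$ (see \cite{D1969}). Since $\fM$ is a factor, $P_\iota \to \frac12$ weak$^*$. Given unitaries $U$ and $U'$, the polar decomposition yields unitaries $U_\iota$ with $\|U_\iota - UP_\iota - U'(1-P_\iota)\|_2 \to 0$. Then $U_\iota^*CU_\iota \to \frac12(U^*CU + U'^*CU')$ weak$^*$, which proves the claim.
\end{proof}

The converse requires two general lemmas. By an \emph{affine functional} we mean a map $X \mapsto \Re \tau(TX) + c$ with $T \in \fM$ and $c \in \bR$.

\begin{lem}
\label{lem:tie}
Suppose $\overline{W_C(T)}$ is convex for all $T$. Let $F$ and $Z$ be affine functionals and put
\[
h(\theta,s) = \sup\{F(X) + sZ(X) \, \mid \, X \in \O(e^{i\theta}C)\}.
\]
Let $s : [0,t] \to \bR$ be bounded. Suppose that, for each $\theta$, the number $s(\theta)$ minimizes $h(\theta,\cdot)$, and that $|Z(X)| \geq \frac12$ whenever $X \in \O(e^{i\theta}C)$ and $F(X) + s(\theta)Z(X)$ is close enough to $h(\theta,s(\theta))$. Then $s$ is constant.
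\end{lem}
\begin{proof}
Dropping a constant, write $F(X) = \Re\tau(TX)$ and $Z(X) = \Re\tau(T'X) + c$. Let $\Omega \subseteq \bC^2$ be the closure of $\{(\tau(TX),\tau(T'X)) \mid X \in \O(C)\}$, so that
\[
h(\theta,s) = \max_{(a,b) \in \Omega} \Re(e^{i\theta}(a+sb)) + sc.
\]
Let $\Omega_\theta$ be the set of maximizers for $s = s(\theta)$, and put $\zeta(a,b) = \Re(e^{i\theta}b) + c$. Then $|\zeta| \geq \frac12$ on $\Omega_\theta$. Both signs occur there, since otherwise compactness would allow us to decrease $h$ by a small change in $s$. Therefore
\[
h(\theta,s') \geq h(\theta,s(\theta)) + \tfrac12|s' - s(\theta)| \quad \text{for all } s' \in \bR.
\]
As $h$ is Lipschitz on bounded sets, it follows that $s(\theta)$ and $m(\theta) = h(\theta,s(\theta))$ are Lipschitz.

Let $\theta \in (0,t)$ be a point where both are differentiable, and let $(a,b) \in \Omega_\theta$. The function $\theta' \mapsto m(\theta') - \Re(e^{i\theta'}(a+s(\theta')b)) - s(\theta')c$ is non-negative and vanishes at $\theta$. Hence
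\[
\Im(e^{i\theta}(a+s(\theta)b)) = s'(\theta)\zeta(a,b) - m'(\theta).
\]
As $(a,b)$ runs through $\Omega_\theta$, the point $e^{i\theta}(a+s(\theta)b)$ runs through the points of largest real part in the convex set $e^{i\theta}\overline{W_C(T+s(\theta)T')}$. So the left side fills an interval. Since $\zeta(\Omega_\theta)$ is not an interval, $s'(\theta) = 0$. This holds almost everywhere, so $s$ is constant.
\end{proof}

\begin{defn}
Let $\nu$ be a compactly supported finite positive measure on $\bC$ and let $f_1,\ldots,f_N$ be continuous real functions. A \emph{splitting} of $\nu$ with \emph{masses} $\alpha_1,\ldots,\alpha_N \geq 0$ is a decomposition $\nu = \sum_m \nu_m$ into positive measures with $\nu_m(\bC) = \alpha_m$. Its \emph{value} is $\sum_m \int f_m \, d\nu_m$. For \emph{weights} $w \in \bR^N$, put
\[
f_w = \max_m (f_m + w_m) \qand D(w) = \int f_w \, d\nu - \sum_m \alpha_m w_m.
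\]
We call $f_m$ \emph{active} where $f_m + w_m = f_w$. The weights \emph{fit} the splitting if each $f_m$ is active on $\supp \nu_m$.
\end{defn}

The number $D(w)$ exceeds the value of the splitting by $\sum_m \int (f_w - f_m - w_m)\, d\nu_m \geq 0$. So if $w$ fits a splitting, then that splitting has the largest value among those with the same masses, this value is $D(w) = \min D$, and every other minimizer of $D$ fits the splitting too. The existence of such $w$ is Kantorovich duality for a finite target (see \cite{AHA1998}). We need it with a bound.

\begin{lem}
\label{lem:weights}
Suppose $\nu = \sum_m \nu_m$ is a splitting with $f_m \geq \max_l f_l - \delta$ on $\supp\nu_m$ for all $m$. Then some $w \in [0,N\delta]^N$ fits a splitting of $\nu$ with the same masses.
\end{lem}
\begin{proof}
Take any $w$, and suppose two consecutive values among its coordinates differ by more than $\delta$. Let $I$ be the set of indices above this gap, and lower the coordinates in $I$ together until the gap equals $\delta$. Throughout this process, at each point of $\bigcup_{m \in I} \supp\nu_m$ some function indexed by $I$ is active. Hence $D$ does not increase. Adding a constant to all the weights does not change $D$ either. Thus $D$ attains its minimum over $\bR^N$ at some $w \in [0,N\delta]^N$.

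The mass vectors of the splittings that $w$ fits form a compact, convex set. Its support function at $u \in \bR^N$ is
\[
\int \max\{u_m \mid f_m \text{ is active at } z\} \, d\nu(z) = \sum_m \alpha_m u_m + \lim_{r \to 0^+} \frac{D(w+ru) - D(w)}{r}.
\]
This is at least $\sum_m \alpha_m u_m$ for every $u$, so the set contains $(\alpha_1,\ldots,\alpha_N)$.
\end{proof}

\section{Two Partitions of the Identity}
\label{sec:partitions}

This section contains the algebraic part of the proof. Fullness enters only through the following two results.

\begin{thm}[Connes {\cite[Theorem 2.1]{C1976}}]
\label{thm:connes}
If $\fN$ is a full II$_1$ factor, there are unitaries $u_1,\ldots,u_N \in \fN$ and $c > 0$ such that $\sum_j \|[u_j,y]\|_2^2 \geq c\|y - \tau(y)\|_2^2$ for all $y \in \fN$.
\end{thm}

\begin{thm}[Ando--Goldbring {\cite[Corollary 1.3]{AG2026}}]
\label{thm:AG}
Every tracial ultraproduct of full II$_1$ factors is full.
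\end{thm}

\begin{lem}
\label{lem:gap}
Let $\fN$ be a full II$_1$ factor and let $\gamma > 0$. There are a contraction $S \in \fN$ and $\kappa > 0$ such that every projection $p \in \fN$ with $\|[p,S]\|_2^2 \leq \kappa$ satisfies $\|p - q\|_2 \leq \gamma$ for some $q \in \{0,1\}$.
\end{lem}
\begin{proof}
Call a finite set \emph{rigid} if every projection whose commutators with the set are small enough in $\|\cdot\|_2$ lies within $\gamma/2$ of $0$ or $1$. We claim that, for some $N$, every full factor has a rigid set of at most $N$ self-adjoint elements. If not, choose for each $n$ a full factor $\fN_n$ having no such set of size at most $n$. By Theorems \ref{thm:connes} and \ref{thm:AG}, an ultraproduct $\prod_\omega \fN_n$ contains finitely many self-adjoint elements whose commutant is $\bC$. Their self-adjoint lifts to $\fN_n$ are not rigid for large $n$. This produces a non-trivial projection in that commutant, which is a contradiction.

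Write $\fN = \M_N(\fN')$ and choose a rigid family of self-adjoint $x_1,\ldots,x_N \in \fN'$. Let $J$ be the matrix with all entries $1$, and let $S$ be a contraction that is a positive multiple of
\[
\diag(1,2,\ldots,N) + i\left(\diag(x_1,\ldots,x_N) + J\right).
\]
The $*$-algebra generated by $S$ contains $\M_N(\bC)$ and each $1 \otimes x_j$. So if $p_n$ are projections with $\|[p_n,S]\|_2 \to 0$, then $\|p_n - 1 \otimes p_n'\|_2 \to 0$ for projections $p'_n \in \fN'$ that asymptotically commute with every $x_j$. The result follows.
\end{proof}

\begin{nota}
\label{nota:gadget}
Let $\fN$ be a II$_1$ factor, let $S \in \fN$ be a contraction, and let $\gamma > 0$ be smaller than a suitable absolute constant. Put
\[
Q = \sqrt2 + \gamma S, \quad x = (QQ^*-1)^{-1}, \qand y = (Q^*Q-1)^{-1}.
\]
For self-adjoint $p \in \fN$, define elements of $\M_3(\fN)$ by
\begin{gather*}
a_1(p) = \begin{bmatrix} 0&0&0\\ 0&1+p&\sqrt2\\ 0&\sqrt2&2-p \end{bmatrix}, \qquad
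a_2(p) = \begin{bmatrix} 2-p&0&\sqrt2\\ 0&0&0\\ \sqrt2&0&1+p \end{bmatrix}, \\
a_3(p) = \begin{bmatrix} x+p&xQ&0\\ Q^*x&y+1-p&0\\ 0&0&0 \end{bmatrix}.
\end{gather*}
Their sum $G$ does not depend on $p$. It is within $O(\gamma)$ in norm of the matrix with diagonal entries $3$ and off-diagonal entries $\sqrt2$, so $G \geq 1$. With $e_{jk}$ the matrix units, put
\[
\Pi_j = G^{1/2}e_{jj}G^{1/2} \qand P_k(p) = G^{-1/2}a_k(p)G^{-1/2}.
\]
Using normalized traces, we have
\begin{equation}
\label{eq:gadget}
\sum_j \Pi_j \geq 1, \quad \|\Pi_j\| \leq 4, \qand \|P_k(p) - P_k(p')\|_2 \leq \|p-p'\|_2.
\end{equation}
From here on the indices $j,k \in \{1,2,3\}$ are read modulo $3$.
\end{nota}

The second part of the next proposition amounts to solving a Riccati equation. The fact that the solutions of such equations correspond to invariant subspaces is classical; see Willems \cite{Wi1971}.

\begin{prop}
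\label{prop:gadget}
With Notation \ref{nota:gadget}, the following hold.
\begin{enumerate}[\rm (i)]
\item For $q \in \{0,1\}$, the operators $P_k = P_k(q)$ are projections of trace $\frac13$ with sum $1$. They satisfy $\Pi_kP_k = 0$ and, in norm,
\[
P_k\Pi_{k+1}P_k = (1+q)P_k + O(\gamma), \qquad P_k\Pi_{k+2}P_k = (2-q)P_k + O(\gamma).
\]
\item Let $A_1,A_2,A_3 \in \M_3(\fN)$ be commuting positive operators with sum $1$ such that $\Pi_kA_k = 0$ for all $k$. Then the $A_k$ are projections, and $A_k = P_k(p)$ for a projection $p \in \fN$ satisfying
\[
\tau(p(S^*S - SS^*)) = \|[p,S]\|_2^2.
\]
\end{enumerate}
\end{prop}
\begin{proof}
If $\left[\begin{smallmatrix} a&b\\ b^*&d\end{smallmatrix}\right] \geq 0$ and $b$ is invertible, then $a$ is invertible and the matrix is congruent to $a \oplus (d - b^*a^{-1}b)$. Hence, in $\M_3(\fN)$, its support has trace at least $\frac13$, with equality exactly when $d = b^*a^{-1}b$.

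For (i), note that $Qy = xQ = (Q^*)^{-1}(y+1)$ and $x(x+1)^{-1} = (QQ^*)^{-1}$. These identities show that equality holds for $a_3(0)$ and $a_3(1)$, and it clearly holds for $a_1(q)$ and $a_2(q)$. Thus the $P_k$ are positive, sum to $1$, and have supports of trace $\frac13$. Comparing traces, each equals its support. Since $e_{kk}a_k(q) = 0$, we have $\Pi_kP_k = 0$. For $j \neq k$, let $r = P_kG^{1/2}e_{jj}$. Then $r^*r$ is the $(j,j)$ entry of $a_k(q)$, which is invertible in $\fN$. So $rr^* = P_k\Pi_jP_k$ has support $P_k$, and in that corner it has the same spectrum as this entry. This proves (i).

For (ii), suppose first that the $A_k$ are projections. The positive matrices $a_k = G^{1/2}A_kG^{1/2}$ sum to $G$, and the $k$th row and column of $a_k$ vanish. Hence $a_k$ has the same off-diagonal entries as $a_k(0)$. Moreover, there are self-adjoint $p_1,p_2,p_3 \in \fN$ such that the diagonals of $a_1$, $a_2$, and $a_3$ are
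\[
(0,1+p_2,2-p_3), \quad (2-p_1,0,1+p_3), \qand (x+p_1,y+1-p_2,0).
\]
By the first paragraph $\tau(A_k) \geq \frac13$ for all $k$. So $\tau(A_k) = \frac13$ and
\begin{gather*}
2-p_3 = 2(1+p_2)^{-1}, \qquad 2-p_1 = 2(1+p_3)^{-1}, \\
y+1-p_2 = Q^*x(x+p_1)^{-1}xQ.
\end{gather*}
Put $p = p_2$. The first two equations give $p_1 = 4p(1+3p)^{-1}$. Since $x^{-1} = QQ^*-1$, the third can be written as
\[
\left((1-p_1)(Q^*)^{-1} + p_1Q\right)(y+1-p) = xQ,
\]
which simplifies to $p_1Q(1-p) = (1-p_1)(Q^*)^{-1}p$. Multiplying on the left by $1+3p$, we obtain
\begin{equation}
\label{eq:riccati}
4pQ(1-p) = (1-p)(Q^*)^{-1}p.
\end{equation}
Multiply by $p(1-p)$ and take the trace to get $\tau\left(p^2(1-p)^2(4Q - (Q^*)^{-1})\right) = 0$. As $\Re(4Q - (Q^*)^{-1}) \geq 1$, the operator $p$ is a projection. Consequently $p_1 = p_3 = p$ and $A_k = P_k(p)$. Now \eqref{eq:riccati} gives $pS(1-p) = 0$, and so
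\[
\tau(p(S^*S-SS^*)) = \|Sp\|_2^2 - \|pSp\|_2^2 = \|(1-p)Sp\|_2^2 = \|[p,S]\|_2^2.
\]

In general, the supports $s_k$ of the $A_k$ commute, have supremum $1$, and satisfy $\Pi_ks_k = 0$. The case just treated applies to $s_1$, $s_2(1-s_1)$, and $(1-s_1)(1-s_2)$, and it gives $\tau(s_1) = \frac13$. Likewise $\tau(s_2) = \tau(s_3) = \frac13$. Comparing traces, $A_k = s_k$ for all $k$.
\end{proof}

\section{A Method for Detecting Non-Convexity}
\label{sec:method}

In this section we turn convexity of the $C$-numerical ranges into a condition on $\mu$. We write $f^\pm$ for the positive and negative parts of a real function $f$.

\begin{nota}
\label{nota:triangle}
A \emph{triangle} is a triple $v = (v_1,v_2,v_3)$ of non-collinear points of $\bC$. Its barycentric coordinates are the real affine functions $\beta_j$ with $\beta_j(v_k) = \delta_{jk}$. Put
\[
\beta_* = \min_j \beta_j \qand d_k = |\beta_{k+1}| + |\beta_{k+2}|,
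\]
so that $d_k$ is comparable to the distance from $v_k$. Fix parameters with
\begin{equation}
\label{eq:parameters}
0 < 2\eta \leq \lambda_j \leq \Lambda_j/9 \qquad (j = 1,2,3).
\end{equation}
The two functions \emph{of type $j$} are $\lin_j = -\eta\beta_j$ and $\lout_j = -\Lambda_j\beta_j$. We list all six as $\ell_1,\ldots,\ell_6$ and put $\phi = \max_m \ell_m$. For $q \in \{0,1\}$, put
\[
\psi_k^q = -(1+q)\lambda_{k+1}\beta_{k+1} - (2-q)\lambda_{k+2}\beta_{k+2}.
\]
\end{nota}

We record three pointwise inequalities, the last of which uses Notation \ref{nota:gadget}:
\begin{align}
\phi - \psi_k^q &\geq \eta d_k, \label{eq:vertex}\\
\phi - \ell_m &\geq \eta(\beta_j - \beta_*^+) \quad \text{if $\ell_m$ has type $j$}, \label{eq:type}\\
\phi + \textstyle\sum_j \lambda_j\beta_j\Pi_j &\geq \eta|\beta_*|. \label{eq:positive}
\end{align}
For \eqref{eq:vertex}, use $\phi \geq -\eta\beta_{k+1}$ if $\beta_{k+1},\beta_{k+2} \geq 0$, and otherwise use $\phi \geq 4\lambda_{k+1}\beta_{k+1}^- + 4\lambda_{k+2}\beta_{k+2}^-$. Inequality \eqref{eq:type} is trivial if $\beta_j < 0$, and otherwise it follows from $\phi \geq -\eta\beta_*^+$ and $\lout_j \leq \lin_j$. In \eqref{eq:positive}, if $\beta_* \geq 0$ then the sum is at least $2\eta\beta_*$ by \eqref{eq:gadget}. If $\beta_* < 0$, then at most two coordinates are negative, so the sum is at least $-8\max_j\lambda_j\beta_j^-$, while $\phi \geq 9\max_j\lambda_j\beta_j^-$.

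In the next result all data other than $C$ and the parameters \eqref{eq:parameters} depend on $n$, and we often suppress this index.

\begin{prop}
\label{prop:method}
Suppose $\fM$ is full and $\overline{W_C(T)}$ is convex for all $T$. Let $t = t_n \to 0^+$, and let $v^n$ be triangles converging to a triangle. For each $n$, let
\[
\mu = \sum_{m=1}^6 \nu_m + \sum_{k=1}^3 \rho_k
\]
be a splitting in which $\nu_m$ has mass $\alpha_m$ and each $\rho_k$ has mass $\epsilon/3 > 0$. Suppose that, uniformly in $n$,
\[
\phi - \ell_m = O(t) \text{ on } \supp\nu_m \qand d_k = O(t) \text{ on } \supp\rho_k.
\]
Let $J_q(\theta)$ be the largest value of a splitting of $\mu_\theta$ with these masses, for the nine functions $\ell_m$ and $\psi_k^q$, and put
\[
\Delta_n(\theta) = \frac{J_0(\theta) - J_1(\theta)}{\epsilon t}.
\]
Then $\Delta_n(t_n) - \Delta_n(0) \to 0$.
\end{prop}

The plan is to build a functional on $\O(e^{i\theta}C)$ whose near-maximizers fall into two separated families, with values close to $J_0(\theta)$ and $J_1(\theta)$, and then to apply Lemma \ref{lem:tie}.

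\begin{proof}
Fix a free ultrafilter $\omega$ and a small $\gamma > 0$. A large number $R \geq 1$ will be chosen in Step 3. The constants in $O(\cdot)$ are independent of $n$, $\theta$, $\gamma$, and $R$.

Let $\theta \in [0,t]$ and $q \in \{0,1\}$. By \eqref{eq:vertex}, the maximum of the nine functions is $\phi$. Apply Lemma \ref{lem:weights} to the given splitting rotated by $\theta$. We obtain weights $w_m, w_k' = O(t)$ that fit an optimal splitting $\mu_\theta = \sum_m \nu_m' + \sum_k \rho_k'$. Put
\[
\Phi = \max_{m,k}\{\ell_m + w_m,\ \psi_k^q + w_k'\} = \phi + O(t).
\]
By \eqref{eq:vertex},
\begin{equation}
\label{eq:slack}
\Phi - \psi_k^q - w_k' \geq \max\{0,\ \eta d_k - O(t)\}.
\end{equation}
In particular $d_k = O(t)$ on $\supp\rho_k'$. Since $\psi_k^0 - \psi_k^1 = O(d_k)$, testing each of the two problems on the optimal splitting of the other gives $\Delta_n(\theta) = O(1)$. Fix $s_0 > 1 + \sup_{n,\theta}|\Delta_n(\theta)|$.

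\smallskip
\emph{Step 1: The functionals.}
Choose projections $E,E_1,\ldots,E_6 \in \fM$ with sum $1$, $\tau(E) = \epsilon$, and $\tau(E_m) = \alpha_m$. Write $E\fM E = \M_3(\fN_n)$ and let $\tau_n$ be the normalized trace of $\fN_n$. By Theorem \ref{thm:AG}, $\fN = \prod_\omega \fN_n$ is full. Take $S \in \fN$ and $\kappa$ from Lemma \ref{lem:gap}, and lift $S$ to contractions $S_n \in \fN_n$. Notation \ref{nota:gadget} applied to $S_n$ gives elements of $E\fM E$, and these represent the corresponding elements for $S$.

For $X \in \fM$, put $p(X) = \left(G^{1/2}E\beta_3(X)EG^{1/2}\right)_{11} - x \in \fN_n$. Define affine functionals by
\begin{gather*}
L(X) = \sum_m \tau(E_m\ell_m(X)) - \sum_j \lambda_j\tau(\Pi_j\beta_j(X)),\\
Y(X) = \tau_n\left(p(X)(S_n^*S_n - S_nS_n^*)\right), \qquad Z(X) = 2\tau_n(p(X)) - 1,
\end{gather*}
and $F = L/(\epsilon t) - RY$. Both $Y$ and $Z$ are $O(1)$ on $\O(e^{i\theta}C)$. Let $h$ be as in Lemma \ref{lem:tie}. On $[0,t] \times [-s_0,s_0]$ we will compare $h$ with
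\[
h_0(\theta,s) = \max_{q \in \{0,1\}}\left(\frac{J_q(\theta)}{\epsilon t} + (2q-1)s\right) = \frac{J_0(\theta)+J_1(\theta)}{2\epsilon t} + \left|s - \frac{\Delta_n(\theta)}{2}\right|.
\]

\smallskip
\emph{Step 2: A lower bound for $h$.}
Given $\theta$ and $q$, choose a normal $X$ commuting with the nine projections $E_m$ and $P_k(q)$, whose spectral measures in these corners have traces $\nu_m'$ and $\rho_k'$. Then $X \in \O(e^{i\theta}C)$. Since $d_k = O(t)$ on $\supp\rho'_k$, Proposition \ref{prop:gadget}(i) gives $L(X) = J_q(\theta) + O(\gamma\epsilon t)$. Also $E\beta_3(X)E = P_3(q) + O(t)$ in norm, so $p(X) = q + O(t)$. Thus $Y(X) = O(t)$ and $Z(X) = 2q-1+O(t)$. We conclude that
\begin{equation}
\label{eq:lower}
h \geq h_0 - O(\gamma) - O(Rt).
\end{equation}

\smallskip
\emph{Step 3: Near-maximizers.}
For each $n$, take any $\theta \in [0,t]$, $s \in [-s_0,s_0]$, and $X \in \O(e^{i\theta}C)$ such that
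\begin{equation}
\label{eq:near}
F(X) + sZ(X) \geq h(\theta,s) - t.
\end{equation}
For a finite sum $H(z) = \sum_r f_r(z)H_r$ with $f_r$ continuous and $H_r \in \fM$, write $H[X] = \sum_r \tau(H_rf_r(X))$. If $H(z) \geq 0$ on $K_\theta$, then $H[X] \geq 0$, as one sees by approximating $X$ by operators with finite spectrum in $K_\theta$.

For either value of $q$, take
\[
H(z) = \Phi(z)E + \sum_j \lambda_j\beta_j(z)\Pi_j - \sum_k w_k'P_k(q).
\]
Since $J_q(\theta) = \tau(\Phi(X)) - \sum_m \alpha_mw_m - \frac\epsilon3\sum_k w_k'$, we have
\begin{equation}
\label{eq:deficit}
J_q(\theta) - L(X) = \sum_m \tau\left(E_m(\Phi - \ell_m - w_m)(X)\right) + H[X].
\end{equation}
The six terms in the sum are non-negative, and \eqref{eq:positive} gives
\begin{equation}
\label{eq:crude}
H(z) \geq (\eta|\beta_*(z)| - O(t))E.
\end{equation}
So $J_q(\theta) - L(X) \geq -O(\epsilon t)$. On the other hand, once $Rt \leq 1$, \eqref{eq:lower} and \eqref{eq:near} give
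\[
\frac{J_q(\theta) - L(X)}{\epsilon t} + RY(X) \leq O(1).
\]
Hence $RY(X) \leq O(1)$. We fix $R$ so large that this forces $Y(X) \leq \kappa$.

The last display also shows that \eqref{eq:deficit} is $o(\epsilon)$ as $n \to \infty$. Using \eqref{eq:crude} and $\phi = O(|\beta_*|)$, we deduce that each of
\begin{equation}
\label{eq:small}
\tau\left(E_m(\Phi - \ell_m - w_m)(X)\right), \quad \tau(E|\beta_*|(X)), \quad \sum_j \lambda_j\tau(\Pi_j\beta_j(X))
\end{equation}
is $o(\epsilon)$.

Let $A_j \in \M_3(\fN)$ be represented by the sequence $E\beta_j(X)E$, so that $\sum_j A_j = 1$. We will check the remaining hypotheses of Proposition \ref{prop:gadget}(ii). By \eqref{eq:type} there is a constant $c$ such that $b_j = (\beta_j - \beta_*^+ - ct)^+$ satisfies $\eta b_j \leq \Phi - \ell_m - w_m$ whenever $\ell_m$ has type $j$. Moreover $|b_j - \beta_j| \leq |\beta_*| + ct$. The operators $B_j = b_j(X)$ are positive, uniformly bounded, and commute. Let $E^{(j)}$ be the sum of the two $E_m$ of type $j$, and write $a \approx b$ if $\|a-b\|_2^2 = o(\epsilon)$. By \eqref{eq:small},
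\[
B_jE^{(j)} \approx 0, \quad B_jE \approx \beta_j(X)E, \qand (B_1+B_2+B_3)E \approx E.
\]
In particular $A_j$ is represented by $EB_jE$, so $A_j \geq 0$. The third quantity in \eqref{eq:small} then gives $\Pi_jA_j = 0$. Furthermore $E^{(3)}B_2E \approx -E^{(3)}B_1E$, and therefore
\begin{align*}
EB_1EB_2E &= EB_1B_2E - \sum_j EB_1E^{(j)}B_2E \\
&\approx EB_1B_2E + EB_1E^{(3)}B_1E.
\end{align*}
The right side is self-adjoint. So $A_1$ and $A_2$ commute, and hence all the $A_j$ commute.

By Proposition \ref{prop:gadget}(ii), $A_k = P_k(p)$ for a projection $p \in \fN$. This projection is represented by the sequence $p(X)$, so $\|[p,S]\|_2^2 = \lim_\omega Y(X) \in [0,\kappa]$. By Lemma \ref{lem:gap} there is $q \in \{0,1\}$ such that
\begin{equation}
\label{eq:well}
\|p-q\|_2 \leq \gamma \qand \left|\lim_\omega Z(X) - (2q-1)\right| \leq 2\gamma.
\end{equation}

\smallskip
\emph{Step 4: An upper bound for $h$.}
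Use this value of $q$ in \eqref{eq:deficit}. Write $P_k = P_k(q)$ and $\Xi(z) = \sum_k d_k(z)P_k$. We claim that
\begin{equation}
\label{eq:fine}
H(z) \geq -O(\sqrt\gamma\, t)E - O(t/\gamma)\,\Xi(z).
\end{equation}
Let $\xi$ be a unit vector in the range of $E$. If $\langle\Xi(z)\xi,\xi\rangle \geq \gamma$, then \eqref{eq:crude} gives the required bound. Otherwise $d_k(z) < \gamma$ for some $k$. Then $d_j(z) \geq \beta_k(z) \geq \frac12$ for $j \neq k$, and so $\|\xi - P_k\xi\|^2 \leq 2\gamma$. Discarding the positive term $\lambda_k\beta_k(z)\Pi_k$ and using Proposition \ref{prop:gadget}(i), we get
\[
\langle H(z)\xi,\xi\rangle \geq (\Phi - \psi_k^q - w_k')(z) - O(\sqrt\gamma)(d_k(z)+t).
\]
For small $\gamma$, \eqref{eq:slack} shows that this is at least $-O(\sqrt\gamma\,t)$. This proves \eqref{eq:fine}.

Since $0 \leq |\beta_j| - \beta_j \leq 2|\beta_*|$, it follows from \eqref{eq:small}, \eqref{eq:gadget}, and \eqref{eq:well} that
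\[
\lim_\omega \frac{\Xi[X]}{\epsilon} = \sum_k \tau(P_k(1-A_k)) \leq \sum_k \|P_k - A_k\|_2^2 \leq 3\gamma^2,
\]
where the sums are computed in $\M_3(\fN)$. By \eqref{eq:deficit} and \eqref{eq:fine}, $\lim_\omega (L(X) - J_q(\theta))/(\epsilon t) \leq O(\sqrt\gamma)$. Combining this with $\lim_\omega Y(X) \geq 0$, \eqref{eq:near}, and \eqref{eq:well}, we obtain
\[
\lim_\omega\, (h - h_0)(\theta,s) \leq O(\sqrt\gamma).
\]

\smallskip
\emph{Step 5: Conclusion.}
The sequences $\theta$, $s$, and $X$ in Step 3 were arbitrary. Hence, for all $n$ in some set belonging to $\omega$, we have $|h - h_0| \leq O(\sqrt\gamma)$ on $[0,t] \times [-s_0,s_0]$, and \eqref{eq:near} implies $|Z(X)| \geq \frac12$ on this rectangle. By the formula for $h_0$, the convex function $h(\theta,\cdot)$ then has a minimizer
\[
s(\theta) = \tfrac12\Delta_n(\theta) + O(\sqrt\gamma) \in (-s_0,s_0).
\]
Lemma \ref{lem:tie} gives $s(t) = s(0)$. Thus $\lim_\omega|\Delta_n(t_n) - \Delta_n(0)| = O(\sqrt\gamma)$. As $\gamma$ and $\omega$ were arbitrary, the proof is complete.
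\end{proof}

\section{Rotation Invariance of the Spectral Distribution}
\label{sec:rotation}

We now finish the proof of Theorem \ref{thm:main}; no further operator theory is needed. Throughout this section we assume that $\fM$ is full, that $\overline{W_C(T)}$ is convex for all $T$, and that $K$ is not contained in a line. Let $\Sigma = \conv(K)$, and let $d\beta_j$ denote the linear part of $\beta_j$.

In the setting of Proposition \ref{prop:method}, for $w \in \bR^6$ put $\phi_w = \max_m(\ell_m+w_m)$,
\[
D_\theta(w) = \int \phi_w \, d\mu_\theta - \sum_m \alpha_mw_m, \qand g_k^q(w,\theta) = \min_{K_\theta}\,(\phi_w - \psi_k^q).
\]
If $\mu_\theta = \sum_m \nu_m' + \sum_k \rho_k'$ has the prescribed masses, then $D_\theta(w)$ exceeds its value by
\begin{equation}
\label{eq:excess}
\sum_m \int (\phi_w - \ell_m - w_m)\,d\nu_m' + \sum_k \int (\phi_w - \psi_k^q)\,d\rho_k'.
\end{equation}
In particular,
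\begin{equation}
\label{eq:dual}
D_\theta(w) - J_q(\theta) \geq \frac\epsilon3\sum_k g_k^q(w,\theta).
\end{equation}
Both statements remain true if a function $\ell_m$ with $\alpha_m = 0$ is omitted from $\phi_w$.

\begin{lem}
\label{lem:strict}
The set $\Sigma$ is strictly convex. In particular $\partial\Sigma \subseteq K$.
\end{lem}
\begin{proof}
Otherwise some supporting line of $\Sigma$ contains distinct points $v_1,v_2 \in K$. Choose $v_3 \in K$ off this line, so that $\beta_3 \geq 0$ on $K$. Take $\eta = \frac12$, $\lambda_1 = \lambda_2 = 1$, $\lambda_3 = \lambda \geq 1$, and $\Lambda_j = 9\lambda_j$. In this proof the constants in $O(\cdot)$ are independent of $\lambda$, provided $t$ is small enough in terms of $\lambda$.

For each small $t$, choose measures $\rho_k \leq \mu$ of a common mass $\epsilon/3 > 0$, with $\rho_k$ supported within $t^2$ of $v_k$. On $K$ we have $\lout_3 \leq \lin_3$. So we may split $\mu - \sum_k\rho_k$ among the five functions other than $\lout_3$ in such a way that $\ell_m = \phi$ on $\supp\nu_m$. Omit $\lout_3$ from $\phi_w$. For $\theta \in \{0,t\}$, Lemma \ref{lem:weights} gives weights $w = O(t)$ for the five functions that fit a splitting, with the same masses, of the rotation of $\mu - \sum_k\rho_k$ by $\theta$.

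Put $u(z) = \beta_3(e^{i\theta}z) - \beta_3(z)$ and $(c_1^q,c_2^q,c_3^q) = (2-q,1+q,0)$. For $z \in K$,
\[
(\phi_w - \psi_k^q)(e^{i\theta}z) = (\phi - \psi_k^q)(z) + c_k^q\lambda u(z) + O(t).
\]
Since $u(z) - u(v_k) = O(t\,d_k(z))$, inequality \eqref{eq:vertex} shows that this is at least $c_k^q\lambda u(v_k) - O(t)$ on $K$. It is at most $c_k^q\lambda u(v_k) + O(t)$ on $\supp\rho_k$. Use \eqref{eq:dual} for a lower bound, and use \eqref{eq:excess} with the rotated $\rho_k$ for an upper bound. This yields
\[
\frac3\epsilon\left(D_\theta(w) - J_q(\theta)\right) = \lambda\sum_k c_k^qu(v_k) + O(t).
\]
Now $u(v_2) - u(v_1) = c\sin\theta$, where $c = d\beta_3(i(v_2-v_1)) \neq 0$. Hence, along any sequence $t_n \to 0^+$,
\[
3(\Delta_n(t_n) - \Delta_n(0)) = c\lambda + O(1)
\]
for large $n$. For large fixed $\lambda$ this contradicts Proposition \ref{prop:method}.
\end{proof}

Let $f$ be a non-constant real affine function and let $0 < a < 1$. Since $\partial\Sigma \subseteq K$, the distribution of $f$ under $\mu_\theta$ has an interval as its support. So there is a unique number $c$, the \emph{$a$-quantile of $f$ under $\mu_\theta$}, such that $\mu_\theta(f < c) \leq a \leq \mu_\theta(f \leq c)$.

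A point of $\partial\Sigma$ is \emph{smooth} if it lies on only one supporting line. All but countably many points of $\partial\Sigma$ are smooth. Let $v$ be a triangle of smooth points. We claim there is a unique vector field $U_v(z) = az+b$, with $a \in \bR$ and $b \in \bC$, such that
\begin{equation}
\label{eq:tangent}
iv_k - U_v(v_k) \text{ is tangent to } \partial\Sigma \text{ at } v_k \qquad (k = 1,2,3).
\end{equation}
Indeed, for a field $U$ of this form, $-d\beta_j(U(z))$ has a constant value $\sigma_j$ on the line $\beta_j = 0$, and $U \mapsto (\sigma_1,\sigma_2,\sigma_3)$ is a linear bijection onto $\bR^3$. By strict convexity, the supporting line at $v_3$ is $c_1\beta_1 + c_2\beta_2 = 0$ with $c_1,c_2 > 0$ and $c_1+c_2 = 1$. Condition \eqref{eq:tangent} at $v_3$ reads
\begin{equation}
\label{eq:corner}
c_1\sigma_1 + c_2\sigma_2 + \chi = 0, \quad \text{where } \chi = (c_1d\beta_1 + c_2d\beta_2)(iv_3).
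\end{equation}
There are similar equations at $v_1$ and $v_2$. A non-zero solution of the homogeneous system would alternate in sign around a cycle of length three, which is impossible. This proves the claim. We write $\sigma_j(v)$ for the solution.

The next lemma says that, to first order, the quantile lines near the sides of $v$ move according to $U_v$ when $\mu$ is rotated.

\begin{lem}
\label{lem:quantile}
Let $v$ be a triangle of smooth points. There is $r_0$ with the following property. Let $r_1,r_2,r_3 \geq r_0$, let $t = t_n \to 0^+$, and let $v^n \to v$ be triangles in $\partial\Sigma$, with barycentric coordinates $\beta_j = \beta_j^n$. Suppose $a_j^n \in (0,1)$ and $\sigma_j^n \in \bR$ are such that the $a_j^n$-quantile of $\beta_j$ is $-r_jt$ under $\mu$ and is $-(r_j+\sigma_j^n)t$ under $\mu_t$. Then $\sigma_j^n \to \sigma_j(v)$ for each $j$.
\end{lem}
\begin{proof}
Let $\eta$ be one tenth of the smallest of the six numbers that occur as $c_1$ or $c_2$ at the three vertices of $v$. Let $\Lambda_j = \Lambda = 40$, and let the $\lambda_j$ be arbitrary subject to \eqref{eq:parameters}. Below, $\theta \in \{0,t\}$ and $n$ is large.

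\smallskip
\emph{Step 1: The weights.}
Let $w^0$ give weight $0$ to $\lin_j$ and weight $-(\Lambda-\eta)r_jt$ to $\lout_j$. Consider any weights $w = w^0 + O(t)$; in this step the constants are independent of the $r_j$. With these weights, $\lout_j$ dominates $\lin_j$ precisely on a half-plane $\beta_j \leq -r_j't$, where $r_j' = r_j + O(1)$. Call the intersection of this half-plane with $e^{i\theta}\Sigma$ the \emph{$j$th cap}.

A supporting line at $v_3^n$ gives $c_1^n\beta_1 + c_2^n\beta_2 \geq -O(t)$ on $e^{i\theta}\Sigma$, where $c_j^n \to c_j$, and similarly at the other vertices. So, if $r_0$ is large, the two coordinates other than $\beta_j$ are positive on the $j$th cap. There the four weighted functions of the other types are at most $O(t)$, while the weighted $\lin_j$ is at least $\eta r_jt - O(t)$. Thus, for large $r_0$, only functions of type $j$ are active on the $j$th cap. It follows that, within $e^{i\theta}\Sigma$, the function $\lout_j$ is active exactly on this cap and is the only active function where $\beta_j < -r_j't$, and that $\lin_j$ is the only active function just outside the cap.

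Consequently $w^0$ fits a splitting $\mu = \sum_m \nu_m^0$ in which $\lout_j$ receives mass $a_j^n$. Let $\alpha^0$ be its vector of masses. Apply Lemma \ref{lem:weights} to the functions $\ell_m + w_m^0$ and the rotated splitting. We obtain weights $w^t = w^0 + O(t)$ that fit a splitting of $\mu_t$ with masses $\alpha^0$. By uniqueness of quantiles, $r_j' = r_j + \sigma_j^n$ for $w^t$, while $r_j' = r_j$ for $w^0$. The weights $w^\theta$ do not depend on the $\lambda_j$. Passing to a subsequence, we may assume that $w^t/t$ converges and that $\sigma_j^n \to \sigma_j$. By symmetry among the vertices, it suffices to prove \eqref{eq:corner} for these limits.

We also note that, up to a common additive constant, $w^\theta$ is the only vector $w$ that fits a splitting of $\mu_\theta$ with masses $\alpha^0$. Indeed, such a $w$ fits the same splittings as $w^\theta$. So at a point of $K_\theta$ where $\ell_m$ is the only active function for $w^\theta$, it is also active for $w$. By strict convexity, finitely many points cut the curve $e^{i\theta}\partial\Sigma \subseteq K_\theta$ into open arcs, on each of which a single function is active for $w^\theta$. All six functions occur. Evaluating at the endpoints of the arcs shows that $w_m - w_m^\theta$ is independent of $m$.

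\smallskip
\emph{Step 2: Applying Proposition \ref{prop:method}.}
Fix $n$. For small $\epsilon$, let $\rho_k$ be the restriction of $\mu$ to the disk of radius $t$ about $v_k^n$, scaled to have mass $\epsilon/3$. Let $\nu_m = (1 - \sum_k d\rho_k/d\mu)\nu_m^0$. These splittings satisfy the support conditions of Proposition \ref{prop:method}, uniformly in $n$ and $\epsilon$. We claim that
\begin{equation}
\label{eq:limit}
\lim_{\epsilon\to0}\frac3\epsilon\left(J_0(\theta) - J_1(\theta)\right) = \sum_k (g_k^1 - g_k^0)(w^\theta,\theta).
\end{equation}

Fix $q$, and let $(w,w')$ be the weights that Lemma \ref{lem:weights} provides for the nine functions. They stay bounded as $\epsilon \to 0$. Suppose they converge to $(\bar w,\bar w')$ along some sequence. Then $\bar w_k' \leq g_k^q(\bar w,\theta)$. For otherwise none of the six functions $\ell_m$ would be active on some fixed open set meeting $K_\theta$, and that set would have measure at most $\epsilon$ for arbitrarily small $\epsilon$. Moreover, a weak limit of the optimal splittings is a splitting with masses $\alpha^0$ that $\bar w$ fits. So $\bar w$ differs from $w^\theta$ by a constant. Since the maximum of the nine weighted functions is at least $\phi_w$, we have $J_q(\theta) \geq D_\theta(w) - \frac\epsilon3\sum_k w_k'$. Combining this with \eqref{eq:dual} for $1-q$, we get
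\[
\liminf_{\epsilon\to0}\frac3\epsilon\left(J_q(\theta) - J_{1-q}(\theta)\right) \geq \sum_k (g_k^{1-q} - g_k^q)(w^\theta,\theta).
\]
The two values of $q$ give \eqref{eq:limit}.

Now choose $\epsilon = \epsilon_n$ so small that the error in \eqref{eq:limit} is $o(t)$ for both values of $\theta$. By Proposition \ref{prop:method},
\begin{equation}
\label{eq:balance}
\frac1t\sum_k (g_k^1 - g_k^0)(w^t,t) - \frac1t\sum_k (g_k^1 - g_k^0)(w^0,0) \longrightarrow 0.
\end{equation}

\smallskip
\emph{Step 3: The limit at a vertex.}
The number $g_3^q(w^\theta,\theta)$ is the minimum over $K_\theta$ of the convex function
\[
\phi_{w^\theta} + a\beta_1 + b\beta_2, \quad \text{where } a = (1+q)\lambda_1 \text{ and } b = (2-q)\lambda_2.
\]
By \eqref{eq:vertex}, its minimizers over $e^{i\theta}\Sigma$ lie within $O(t)$ of $v_3^n$. There no function of type $3$ is active, so by Step 1 at most two functions are active at each point. Thus our function is affine on a short segment centered at any minimizer interior to $e^{i\theta}\Sigma$. An extreme point of the set of minimizers must therefore lie on $e^{i\theta}\partial\Sigma \subseteq K_\theta$. So $g_3^q(w^\theta,\theta)$ equals the minimum over this curve.

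Since $v_3$ is smooth, supporting lines at points tending to $v_3$ converge to the supporting line at $v_3$. Hence, in the coordinates $s_j = \beta_j/t$ for $j = 1,2$, the curve converges locally uniformly to the line $c_1s_1 + c_2s_2 = \chi_\theta$, where $\chi_0 = 0$ and $\chi_t = \chi$. Parametrize this line by $\xi = c_1s_1$. On it $\phi_{w^\theta}/t$ converges to a convex, piecewise affine function $\Psi(\xi)$ with successive slopes
\[
-\Lambda/c_1, \quad -\eta/c_1, \quad \eta/c_2, \quad \Lambda/c_2.
\]
Writing $r_j'$ for its own limit, the first and last break points of $\Psi$ are $\xi_- = -c_1r_1'$ and $\xi_+ = \chi_\theta + c_2r_2'$. Therefore
\[
\lim_{n\to\infty} \frac{g_3^q(w^\theta,\theta)}{t} = \frac{b\chi_\theta}{c_2} + \min_{\xi \in \bR}\left(\Psi(\xi) + \left(\frac{a}{c_1} - \frac{b}{c_2}\right)\xi\right).
\]

Take $\lambda_3 = 1$, let $\lambda_1$ vary near $c_1$, and take $\lambda_2 \in \{c_2/4, 4c_2\}$. These choices satisfy \eqref{eq:parameters}. If $\lambda_2 = c_2/4$, then $a/c_1 - b/c_2$ is near $\frac12$ or $\frac74$, so the minimum is at $\xi_-$ for both $q$. If $\lambda_2 = 4c_2$, then it is near $-7$ or $-2$, so the minimum is at $\xi_+$ for both $q$. Thus $\lim_n (g_3^1 - g_3^0)/t$ is affine in $\lambda_1$, with slope $\xi_-/c_1$ in the first case and $\xi_+/c_1$ in the second.

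In \eqref{eq:balance}, the terms with $k = 1$ do not involve $\lambda_1$, and those with $k = 2$ do not involve $\lambda_2$. Taking a difference in $\lambda_1$ and then in $\lambda_2$ removes them. We find that
\[
\xi_+ - \xi_- = \chi_\theta + c_1r_1' + c_2r_2'
\]
is the same for $\theta = 0$ and for $\theta = t$. This is \eqref{eq:corner}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
By Proposition \ref{prop:sufficient}, it remains to deduce (b) from the standing assumptions of this section.

We first show that $U_v$ does not depend on $v$. Let $v = (v_1,v_2,v_3)$ and $v' = (v_1,v_2,v_3')$ be triangles of smooth points, with $v_3$ and $v_3'$ on the same side of the chord $[v_1,v_2]$. Their third barycentric coordinates are positive multiples of each other. So we may apply Lemma \ref{lem:quantile} to the two constant sequences of triangles, using the same line $\{\beta_3 = -r_3t\}$ and the same mass $a_3^n$ for both. It follows that $U_v - U_{v'}$ is parallel to the chord at $v_1$ and at $v_2$. By \eqref{eq:tangent} it is also tangent to $\partial\Sigma$ at these points. Hence it vanishes at both, and $U_v = U_{v'}$. Any two triangles of smooth points are connected, up to relabelling, by finitely many such changes of one vertex. So there is a single field $U(z) = az+b$ such that $iz - U(z)$ is tangent to $\partial\Sigma$ at every smooth point.

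The flux of $iz - U(z)$ across $\partial\Sigma$ is zero and its divergence is $-2a$, so $a = 0$. Thus $iz - U(z) = i(z-z_0)$ for some $z_0 \in \bC$. Then $|z-z_0|^2$ has derivative zero almost everywhere along the arc length parametrization of $\partial\Sigma$, so $\Sigma$ is a disk centered at $z_0$. Replacing $C$ by $C - z_0$ only translates each $W_C(T)$, so we may assume $z_0 = 0$. Now every boundary point is smooth, and $U_v = 0$ for every $v$ by \eqref{eq:tangent}.

Fix $a \in (0,1)$, and let $c(\theta)$ be the $a$-quantile of $\Re(e^{i\theta}z)$ under $\mu$. This function is Lipschitz with constant $\|C\|$. Fix $\theta_0$ and let $t_n \to 0^+$. The line $\Re(e^{i\theta_0}z) = c(\theta_0)$ meets $\partial\Sigma$ in two points $v_1$ and $v_2$. Choose $v_3 \in \partial\Sigma$ with $\Re(e^{i\theta_0}v_3) > c(\theta_0)$. Choose triangles $v^n \to v$ in $\partial\Sigma$ for which this line is $\{\beta_3^n = -r_0t_n\}$. Lemma \ref{lem:quantile}, applied with all $r_j = r_0$ and $a_3^n = a$, gives $\sigma_3^n \to 0$. In other words,
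\[
c(\theta_0 + t_n) - c(\theta_0) = o(t_n).
\]
So $c$ has right derivative zero everywhere and is constant.

As $a$ was arbitrary, the distribution of $\Re(e^{i\theta}z)$ under $\mu$ does not depend on $\theta$. Hence the Fourier transform of $\mu$ is radial, and $\mu$ is invariant under all rotations about $0$. In particular $\tau(C) = 0$, and (b) holds.
\end{proof}

\section{Corollaries and Examples}
\label{sec:examples}

We conclude with some consequences of Theorem \ref{thm:main}. The first describes what happens in a full factor when no closure is taken.

\begin{cor}
Let $(\fM,\tau)$ be a full II$_1$ factor and let $C \in \fM$ be normal.
\begin{enumerate}[\rm (i)]
\item $W_C(T)$ is convex for all $T$ if and only if {\rm (a)} or {\rm (b)} of Theorem \ref{thm:main} holds.
\item If $\fM$ has separable predual, then $V_C(T) = W_C(T)$ for all $T$ if and only if {\rm (a)} holds.
\end{enumerate}
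\end{cor}
\begin{proof}
Part (i) follows from Theorem \ref{thm:main} and Proposition \ref{prop:sufficient}. For (ii), by \cite[Theorem 2.12]{DS2018} and (i), it suffices to find a non-closed $W_C(T)$ when $C \neq 0$ and $\mu$ is invariant under rotations about $0$.

Let $T$ be a self-adjoint generator of a maximal abelian subalgebra $\A$, and suppose $X \in \O(C)$ maximizes $\Re\tau(TX) = \tau(T\Re X)$. Differentiating along the unitary orbit shows that $\Re X$ commutes with $T$, so $\Re X \in \A$. By the rearrangement inequality, $\Re X$ is a non-decreasing function of $T$. Let $P \neq 0$ be its spectral projection for $(0,\infty)$. The distribution of $\Re X$ has no atoms in $(0,\infty)$, so $P\Re X$ generates $P\A$, which is maximal abelian in $P\fM P$. Thus $P\Im X$ is a function of $P\Re X$. The restriction of $\mu$ to the open right half-plane is then carried by a graph. This is impossible, because that restriction is non-zero, is invariant under complex conjugation, and gives no mass to the real axis.
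\end{proof}

For the orbit itself, the rotation-invariant exceptions disappear.

\begin{cor}
Let $C_1,\ldots,C_d$ be commuting self-adjoint operators in a II$_1$ factor $\fM$. The weak$^*$-closure of
\[
\{(U^*C_1U,\ldots,U^*C_dU) \, \mid \, U \in \fM \text{ unitary}\}
\]
is convex if and only if $\fM$ has property $\Gamma$ or the joint spectrum lies on a line.
\end{cor}
\begin{proof}
If $\fM$ has property $\Gamma$, the proof of Proposition \ref{prop:sufficient} applies to tuples. If the joint spectrum lies on a line, the claim reduces to the result of Akemann and Sherman for one self-adjoint operator. That result also follows from the proof of \cite[Theorem 2.12]{DS2018}, applied to finitely many $T$ at once.

Conversely, suppose $\fM$ is full and the joint spectrum is not collinear. Some complex linear combination $C$ of the $C_j$ has non-collinear spectrum. At least one of $C$ and $2\Re C + i\Im C$ has a spectral distribution with non-scalar covariance matrix, and so fails (b). By Theorem \ref{thm:main}, the weak$^*$-closure has a non-convex image under a weak$^*$-continuous linear map.
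\end{proof}

\begin{exam}
Place Westwick's matrix $C = \diag(0,1,i)$ in a unital copy of $\M_3(\bC)$ inside $\fM$. Then $\overline{W_C(T)}$ is convex for all $T \in \fM$ if and only if $\fM$ has property $\Gamma$. So this one operator detects property $\Gamma$ in every II$_1$ factor.
\end{exam}

\begin{exam}
Let $\fM$ be full, for instance a free group factor. A unitary $C \in \fM$ has only convex $C$-numerical ranges if and only if it is a Haar unitary or has at most two points in its spectrum. A normal operator distributed uniformly on a solid ellipse has this property if and only if the ellipse is a disk.
\end{exam}

\begin{rem}
The proof of sufficiency of (c) does not use normality of $C$. The proof of necessity does, since \eqref{eq:deficit} relies on the functional calculus of $X$. We do not know which non-normal operators $C$ in a full factor have $\overline{W_C(T)}$ convex for all $T$.
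\end{rem}

\end{document}
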